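\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[vmargin=1in, hmargin=1.25in]{geometry}
\usepackage[skip=.5\baselineskip plus 2pt, indent=0pt]{parskip}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\hh}{H}
\DeclareMathOperator{\lk}{Link}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\rank}{rank}
\newcommand{\rh}{\widetilde{\hh}}
\newcommand{\rC}{\widetilde{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sT}{\mathcal{T}^\omega}
\newcommand{\sTD}{\mathcal{T}^{\omega,\pm}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
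\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title{\vspace{-40pt}Transvections and the top-degree cohomology of congruence subgroups of $\Sp_{2n}(\Z)$\vspace{-15pt}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\vspace{-30pt}
\begin{abstract}
\noindent
Capovilla-Searle proved that the top-degree rational cohomology of the principal congruence subgroup of $\Sp_{2n}(\Z)$ of prime level $p$ surjects onto the top homology of the corresponding quotient of the rational Tits building. We give a short proof. The top homology of the quotient is generated by apartments of the building over $\F_p$ with an orientation chosen at each vertex. Using transvections with denominators, we show that each of these is the image of a single rational apartment. We also recover the rank of this homology group and the resulting lower bound.
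\end{abstract}

{\setlength{\parskip}{0pt}\tableofcontents}

\section{Introduction}

For a commutative ring $R$, let $\omega$ be the alternating form on $R^{2n}$ for which the standard basis $e_1,f_1,\dots,e_n,f_n$ is \emph{symplectic}, meaning that $\omega(e_i,f_j)=\delta_{ij}$ and $\omega(e_i,e_j)=\omega(f_i,f_j)=0$. Its isometry group is $\Sp_{2n}(R)$. Given a prime $p$, put
\[
\Gamma_{2n}^\omega(p):=\ker\bigl(\Sp_{2n}(\Z)\to\Sp_{2n}(\F_p)\bigr).
\]
This group acts on the symplectic Tits building $\sT_{2n}(\Q)$, the complex of flags of nonzero isotropic subspaces of $\Q^{2n}$, and therefore on the \emph{symplectic Steinberg module}
\[
\St^\omega_{2n}(\Q):=\rh_{n-1}(\sT_{2n}(\Q);\Z).
\]
By Borel--Serre duality \cite[Theorem 11.4.2]{BS}, the rational cohomology of $\Gamma_{2n}^\omega(p)$ is zero in degrees greater than $n^2$, and in degree $n^2$ it is the space of coinvariants of $\St^\omega_{2n}(\Q)\otimes\Q$. The projection of the building to its quotient is $\Gamma_{2n}^\omega(p)$-invariant, so it induces a map
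\begin{equation}\label{eq:map}
\hh^{n^2}(\Gamma_{2n}^\omega(p);\Q)\cong\bigl(\St^\omega_{2n}(\Q)\otimes\Q\bigr)_{\Gamma_{2n}^\omega(p)}\longrightarrow\rh_{n-1}\bigl(|\sT_{2n}(\Q)|/\Gamma_{2n}^\omega(p);\Q\bigr).
\end{equation}

Lee--Szczarba \cite{LS} conjectured that the analogous map for $\SL_n(\Z)$ is an isomorphism. Miller--Patzt--Putman \cite[Theorem A]{MPP} showed that it is always surjective, and injective exactly when $p\le5$. In the symplectic case, Pal \cite{Pal} computed the coinvariants for $p\le 3$, and Capovilla-Searle \cite[Theorem A]{CS} established surjectivity for all primes. The purpose of this article is to give an elementary proof of the latter result, including its integral form \cite[Proposition 7.1]{CS}.

\begin{maintheorem}[Capovilla-Searle]\label{thm:A}
Let $n\ge0$ and let $p$ be prime. The projection induces a surjection
\[
\St^\omega_{2n}(\Q)\longrightarrow\rh_{n-1}\bigl(|\sT_{2n}(\Q)|/\Gamma_{2n}^\omega(p);\Z\bigr).
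\]
In particular, the map \eqref{eq:map} is surjective.
\end{maintheorem}

The proof in \cite{CS} shows that the poset fibers of the projection are Cohen--Macaulay. This takes a simultaneous induction over four families of complexes, together with Maazen's theorem on partial bases and several poset fiber theorems. We do not study the fibers, and the only topological input we need is the Solomon--Tits theorem over $\F_p$.

The quotient is the building over $\F_p$ with each subspace replaced by its set of $\pm$-orientations (Section \ref{sec:model}). Call an apartment over $\F_p$ with a $\pm$-orientation at each vertex an \emph{oriented apartment}. Theorem \ref{thm:A} follows from two statements.
\begin{enumerate}
\item Oriented apartments generate the top homology of the quotient (Section \ref{sec:generate}).
\item Every oriented apartment is the image of a rational apartment (Section \ref{sec:lift}).
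\end{enumerate}
The first comes from a change of basis in the chain complex. For the second, we lift the apartment to $\Z$ without regard to orientations, and then correct the orientations one vertex at a time using transvections
\[
y\longmapsto y+\tfrac{p}{\ell}\,\omega(x,y)\,x .
\]
For suitable $\ell$, such a map preserves the reductions mod $p$ of all the vertices, but multiplies by $\ell$ the orientations of those not perpendicular to $x$.

The change of basis also gives the two numerical results of \cite{CS}. Let $t^\omega(n,p)$ be the rank of $\rh_{n-1}(|\sT_{2n}(\Q)|/\Gamma_{2n}^\omega(p);\Z)$.

\begin{maintheorem}[Capovilla-Searle]\label{thm:B}
If $n\ge1$ and $p$ is an odd prime, then
\[
t^\omega(n,p)=\sum_{\mathbf m} N(\mathbf m)\;p^{(n-m_k)^2+\sum_{i=0}^k\binom{m_i-m_{i-1}}{2}}\left(\frac{p-3}{2}\right)^{k+1}.
\]
Here $\mathbf m$ runs over the sequences $0=m_{-1}<m_0<\dots<m_k\le n$ with $k\ge-1$, the term with $k=-1$ is $p^{n^2}$, and
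\[
N(\mathbf m)=\left(\prod_{i=0}^{k-1}\prod_{j=0}^{m_i-1}\frac{p^{m_{i+1}-j}-1}{p^{m_i-j}-1}\right)\prod_{j=0}^{m_k-1}\frac{p^{2n-2j}-1}{p^{m_k-j}-1}.
\]
\end{maintheorem}

\begin{maincorollary}[Capovilla-Searle]\label{cor:C}
If $n\ge1$ and $p$ is an odd prime, then
\[
\dim\hh^{n^2}(\Gamma_{2n}^\omega(p);\Q)\ \ge\ t^\omega(n,p)\ \ge\ p^{n^2}\left(\frac{p-1}{2}\right)^n.
\]
\end{maincorollary}

The corresponding bound for $\SL_n(\Z)$ is due to Paraschivescu \cite{Par}. Miller--Pal--Patzt \cite{MPalP} recently used comodule algebras to obtain the lower bound $p^{n^2}(\frac{p-1}{2})^n$ on the cohomology, along with bounds in other degrees.

\textbf{Attribution.} The $\pm$-oriented building comes from \cite{MPP}, and its symplectic version from \cite{CS}. Proposition \ref{prop:model} appears in \cite[\S4]{CS} and is the analogue of \cite[Proposition 3.16]{MPP}. Lemma \ref{lem:split} is a chain-level form of the formula of Bj\"orner--Wachs--Welker \cite[\S6]{BWW} for inflated complexes. The resulting decomposition of homology appears in \cite[\S8]{CS}, where its $\SL_n$ version is credited to Patzt. We prove both statements here. The plan of lifting explicit generators is raised in \cite[\S7]{CS}, which explains why an implementation through complexes of partial bases fails. The new ingredient is the lifting by transvections in Section \ref{sec:lift}.

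\section{Preliminaries}

From now on $p$ is a prime and $n\ge1$. A bar denotes reduction mod $p$ or an object over $\F_p$.

\subsection{Symplectic linear algebra}

We use two classical facts.

\begin{lemma}\label{lem:extend}
Let $R$ be $\Z$ or a field. Any basis $v_1,\dots,v_m$ of an isotropic summand of $R^{2n}$ is the initial part of the $e$-half of a symplectic basis. That is, some $g\in\Sp_{2n}(R)$ has $ge_i=v_i$ for $i\le m$.
\end{lemma}

\begin{proof}
As $\omega$ is unimodular, there are $w_j$ with $\omega(v_i,w_j)=\delta_{ij}$. Replacing $w_j$ by $w_j+\sum_{i<j}\omega(w_i,w_j)v_i$ makes the $w_j$ pairwise perpendicular. The perpendicular complement of the $v_i$ and $w_j$ is unimodular, so it has a symplectic basis \cite[\S I.3]{MH}.
\end{proof}

\begin{lemma}[{\cite[Chapter VII]{New}}]\label{lem:onto}
The reduction maps $\SL_d(\Z)\to\SL_d(\F_p)$ and $\Sp_{2d}(\Z)\to\Sp_{2d}(\F_p)$ are surjective.
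\end{lemma}

\subsection{Tits buildings}

Let $\F$ be a field. The complex $\sT_{2n}(\F)$ of flags of nonzero isotropic subspaces of $\F^{2n}$ is a spherical building of dimension $n-1$. Each symplectic basis determines an \emph{apartment} $\Sigma$, whose vertices are the nonzero isotropic subspaces spanned by subsets of the basis. It is an $(n-1)$-sphere, and we write $[\Sigma]$ for its fundamental cycle, which is defined up to sign.

Homology has integer coefficients unless stated otherwise. We allow the empty simplex, whose link is the whole complex, and write $|\tau|$ for the number of vertices of a simplex $\tau$. The empty complex has $\rh_{-1}=\Z$. Links in buildings are buildings \cite[Proposition 4.9]{AB}, so the Solomon--Tits theorem takes the following form.

\begin{theorem}[Solomon--Tits \cite{Sol}, {\cite[Theorem 4.73]{AB}}]\label{thm:ST}
Let $\tau$ be a simplex of a spherical building $\Delta$ of dimension $n-1$. The reduced homology of $\lk_\Delta(\tau)$ is free abelian and concentrated in degree $n-1-|\tau|$. It is generated by the fundamental cycles of the spheres $\lk_\Sigma(\tau)$, where $\Sigma$ runs over the apartments containing $\tau$.

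The top reduced homology of $\sT_{2d}(\F_p)$ has rank $p^{d^2}$. That of the building of proper nonzero subspaces of $\F_p^d$ has rank $p^{\binom d2}$.
\end{theorem}

\begin{definition}[\cite{MPP,CS}]
A \emph{$\pm$-orientation} of a $k$-dimensional $\F_p$-vector space $\overline V$ is a nonzero element of $\wedge^k\overline V$, taken up to sign. The vertices of the complex $\sTD_{2n}(\F_p)$ are the pairs $(\overline V,\pm\alpha)$ consisting of a nonzero isotropic subspace of $\F_p^{2n}$ and a $\pm$-orientation of it. A set of vertices is a simplex if its subspaces are distinct and form a flag.
\end{definition}

The group $A:=\F_p^\times/\{\pm1\}$ acts simply transitively on the $\pm$-orientations of each nonzero subspace. We write $c\cdot(\overline V,\pm\alpha)=(\overline V,\pm c\alpha)$, and we abbreviate
\[
X:=\sT_{2n}(\Q),\qquad Y:=\sTD_{2n}(\F_p),\qquad \Delta:=\sT_{2n}(\F_p),\qquad \Gamma:=\Gamma_{2n}^\omega(p).
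\]

\section{A simplicial model for the quotient}\label{sec:model}

Let $V$ be a vertex of $X$ of dimension $k$. Then $V\cap\Z^{2n}$ is a summand of $\Z^{2n}$. Let $\overline V$ be its reduction and let $\xi_V\in\wedge^k\Z^{2n}$ be the wedge product of a basis of it. The vector $\xi_V$ is \emph{primitive}, meaning that no prime divides it, so $\pm\xi_V$ are the only primitive integral vectors on the line $\wedge^kV$. Define a simplicial map
\[
\pi\colon X\to Y,\qquad \pi(V)=(\overline V,\pm\overline{\xi}_V).
\]
It is $\Sp_{2n}(\Z)$-equivariant, and hence $\Gamma$-invariant. Note that $\overline V$ is determined by the line through $\overline\xi_V$.

\begin{proposition}\label{prop:model}
The map $\pi$ induces a homeomorphism $|X|/\Gamma\cong|Y|$.
\end{proposition}

\begin{proof}
Both $\pi$ and $\Gamma$ preserve the dimensions of subspaces, and the vertices of a simplex have distinct dimensions. It is therefore enough to show that $\pi$ induces a bijection from $\Gamma$-orbits of simplices of $X$ to simplices of $Y$. Fix dimensions $0=m_{-1}<m_0<\dots<m_k\le n$, and let $\sigma$ be the flag of subspaces $\langle e_1,\dots,e_{m_i}\rangle$ of $\Q^{2n}$, for $0\le i\le k$.

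Choosing a basis adapted to a flag and applying Lemma \ref{lem:extend} shows that $\Sp_{2n}(\Z)$ is transitive on the simplices of $X$ with these dimensions. Likewise $\Sp_{2n}(\F_p)$ is transitive on the simplices of $Y$ with these dimensions, since the adapted basis can be rescaled to match any given orientations. By Lemma \ref{lem:onto}, $\pi$ is surjective on simplices.

The stabilizer in $\Sp_{2n}(\F_p)$ of the unoriented flag $\overline\sigma$ has the Levi decomposition
\[
N\rtimes\Bigl(\prod_{i=0}^k\GL_{m_i-m_{i-1}}(\F_p)\times\Sp_{2n-2m_k}(\F_p)\Bigr),
\]
where the unipotent radical $N$ is generated by elementary symplectic matrices (root elements). An element of this group fixes $\pi(\sigma)$ exactly when each of its $\GL$ components has determinant $\pm1$. Such components and the $\Sp$ component lift to $\Z$ by Lemma \ref{lem:onto}, and the generators of $N$ lift to integral elementary matrices fixing $\sigma$. Hence the stabilizer of $\sigma$ in $\Sp_{2n}(\Z)$ surjects onto the stabilizer of $\pi(\sigma)$ in $\Sp_{2n}(\F_p)$.

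Now suppose $\pi(g\sigma)=\pi(g'\sigma)$ with $g,g'\in\Sp_{2n}(\Z)$. Choose $h\in\Sp_{2n}(\Z)$ fixing $\sigma$ with $h\equiv g^{-1}g'\pmod p$. Then $g'h^{-1}g^{-1}$ lies in $\Gamma$ and carries $g\sigma$ to $g'\sigma$.
\end{proof}

\section{Oriented apartments generate}\label{sec:generate}

\begin{definition}
A \emph{section} is a choice of a $\pm$-orientation for every vertex of $\Delta$, viewed as a simplicial map $s\colon\Delta\to Y$. An \emph{oriented apartment} is the image $s(\Sigma)$ of an apartment $\Sigma$ of $\Delta$ under a section. Its \emph{class} is $s_*[\Sigma]\in\rh_{n-1}(Y)$.
\end{definition}

Fix one section. This identifies the vertices of $Y$ with pairs $(v,a)$, where $v$ is a vertex of $\Delta$ and $a\in A$. It also identifies sections with $A$-valued functions on the vertices of $\Delta$. Order the vertices of each simplex by dimension, and write $\rC_*$ for augmented simplicial chains. The chains of $Y$ lying over a simplex $\sigma$ of $\Delta$ form the group $\bigotimes_{v\in\sigma}\Z[A]$. The boundary map is the alternating sum of the maps that apply the augmentation $\Z[A]\to\Z$ to one factor.

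For a simplex $\tau$ of $\Delta$, let $\pr_\tau\colon\rC_*(\Delta)\to C^\tau_*$ be the quotient by the subcomplex spanned by the simplices that do not contain $\tau$. Deleting $\tau$ from the remaining simplices gives, with the usual signs, an isomorphism
\begin{equation}\label{eq:link}
C^\tau_*\cong\rC_{*-|\tau|}(\lk_\Delta(\tau)).
\end{equation}
Given a function $b\colon\tau\to A\setminus\{1\}$ on the vertices of $\tau$, define $\varphi_{\tau,b}\colon C^\tau_*\to\rC_*(Y)$ on simplices $\sigma\supseteq\tau$ by
\[
\varphi_{\tau,b}(\sigma)=\bigotimes_{v\in\sigma}u_v,\qquad
u_v=\begin{cases}[b(v)]-[1]&\text{if }v\in\tau,\\ [1]&\text{if }v\notin\tau.\end{cases}
\]

\begin{lemma}\label{lem:split}
The maps $\varphi_{\tau,b}$ give an isomorphism of chain complexes $\bigoplus_{\tau,b}C^\tau_*\cong\rC_*(Y)$. In particular,
\begin{equation}\label{eq:split}
\rh_{n-1}(Y)\cong\bigoplus_{\tau,b}\hh_{n-1}(C^\tau_*).
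\end{equation}
\end{lemma}

\begin{proof}
The augmentation of $u_v$ is $0$ for $v\in\tau$ and $1$ otherwise, so $\varphi_{\tau,b}$ is a chain map. The element $[1]$ and the elements $[a]-[1]$ with $a\ne1$ form a basis of $\Z[A]$. So for fixed $\sigma$, the elements $\varphi_{\tau,b}(\sigma)$, taken over all $\tau\subseteq\sigma$ and all $b$, form a basis of $\bigotimes_{v\in\sigma}\Z[A]$.
\end{proof}

\begin{proposition}\label{prop:generate}
The classes of oriented apartments generate $\rh_{n-1}(Y)$.
\end{proposition}

\begin{proof}
If $\Sigma$ is an apartment containing $\tau$, then \eqref{eq:link} takes $\pr_\tau[\Sigma]$ to the fundamental cycle of $\lk_\Sigma(\tau)$. By Theorem \ref{thm:ST} and Lemma \ref{lem:split}, the cycles $\varphi_{\tau,b}(\pr_\tau[\Sigma])$ therefore generate $\rh_{n-1}(Y)$. For $\rho\subseteq\tau$, let $s_\rho$ be the section that equals $b$ on $\rho$ and $1$ on all other vertices of $\Delta$. Then
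\[
\varphi_{\tau,b}\circ\pr_\tau=\sum_{\rho\subseteq\tau}(-1)^{|\tau|-|\rho|}(s_\rho)_* .
\]
Indeed, on a simplex containing $\tau$ this is the expansion of the tensor product. On a simplex that omits some $v\in\tau$, the left side is zero and the terms for $\rho$ and $\rho\cup\{v\}$ on the right cancel. Evaluating on $[\Sigma]$ writes each generator as a signed sum of classes of oriented apartments.
\end{proof}

\section{Oriented apartments lift}\label{sec:lift}

The following example contains the idea of this section.

\begin{example}
Let $n=1$ and let $\ell$ be prime to $p$. The transvection that fixes $f_1$ and sends $e_1$ to $e_1+\frac p\ell f_1$ is congruent to the identity mod $p$, but it need not be integral. It takes the line $\langle e_1\rangle$ to the line with primitive vector $\ell e_1+pf_1$. So the reduction of the line is unchanged, while its orientation is multiplied by $\ell$.
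\end{example}

\begin{lemma}\label{lem:transvection}
Let $\cF$ be a finite set of vertices of $X$, let $U\subseteq\Q^{2n}$ be a subspace, and let $c\in A$. There is $T\in\Sp_{2n}(\Q)$ such that, for all $V\in\cF$,
\[
\pi(TV)=\begin{cases}\pi(V)&\text{if }V\subseteq U,\\ c\cdot\pi(V)&\text{if }V\not\subseteq U.\end{cases}
\]
\end{lemma}

\begin{proof}
Let $\cF'=\{V\in\cF\mid V\not\subseteq U\}$. For $V\in\cF'$, the subspace $U^\perp\cap V^\perp$ of $U^\perp$ is proper. A $\Q$-vector space is not a finite union of proper subspaces, so there is an integral vector $x\in U^\perp$ that lies in no $V^\perp$ with $V\in\cF'$.

For each $V\in\cF'$, choose a basis $v_1,\dots,v_k$ of $V\cap\Z^{2n}$ in which $v_2,\dots,v_k$ span the kernel of $\omega(x,-)$. Put
\[
\xi_V=v_1\wedge\dots\wedge v_k,\qquad \eta_V=\omega(x,v_1)\;x\wedge v_2\wedge\dots\wedge v_k .
\]
We have $\omega(x,v_1)\ne0$, and $x\notin V$ because $V\subseteq V^\perp$. Thus $\eta_V\neq0$. By the Chinese remainder theorem there is a positive integer $\ell$, prime to $p$ and with class $c$ in $A$, none of whose prime factors divides any of the finitely many vectors $\eta_V$. Define $T\in\Sp_{2n}(\Q)$ by
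\[
T(y)=y+\tfrac p\ell\,\omega(x,y)\,x .
\]

This transvection fixes $U$ pointwise, which settles the case $V\subseteq U$. For $V\in\cF'$ it fixes $v_2,\dots,v_k$, so the line $\wedge^k(TV)$ is spanned by the integral vector
\[
\ell\,T\xi_V=\ell\,\xi_V+p\,\eta_V .
\]
We claim that no prime $q$ divides this vector. If $q\mid\ell$, then it is congruent mod $q$ to $p\,\eta_V$, which is nonzero mod $q$ by the choice of $\ell$. If $q\nmid\ell$, then $T\in\Sp_{2n}(\Z[1/\ell])$ reduces to an automorphism of $\F_q^{2n}$, so $\ell\,T\xi_V$ is nonzero mod $q$ because $\xi_V$ is.

It follows that $\pm\xi_{TV}=\pm(\ell\,\xi_V+p\,\eta_V)$. This is congruent to $\pm\ell\,\xi_V$ mod $p$, and so $\pi(TV)=c\cdot\pi(V)$.
\end{proof}

\begin{lemma}\label{lem:reorient}
Let $\cF$ be a finite set of vertices of $X$ and let $a\colon\cF\to A$ be any function. There is $g\in\Sp_{2n}(\Q)$ with $\pi(gV)=a(V)\cdot\pi(V)$ for all $V\in\cF$.
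\end{lemma}

\begin{proof}
Elements of $\Sp_{2n}(\Q)$ preserve inclusions, so we may apply Lemma \ref{lem:transvection} repeatedly, each time to the current translate of $\cF$. Let $U\in\cF$ and $c\in A$. Apply the lemma first with the zero subspace and $c$, and then with the translate of $U$ and $c^{-1}$. The net effect is to multiply $\pi(V)$ by $c$ for the members $V\subseteq U$, and to leave $\pi(V)$ unchanged for all other members.

List the members $U_1,\dots,U_r$ of $\cF$ in order of weakly decreasing dimension. For $j=1,\dots,r$ in turn, perform this move at the current translate of $U_j$, choosing $c$ so that the new translate maps to $a(U_j)\cdot\pi(U_j)$. Since $U_i\not\subseteq U_j$ for $i<j$, no move disturbs an earlier one. Let $g$ be the product of all the transvections used.
\end{proof}

\begin{proposition}\label{prop:lift}
For every oriented apartment $s(\Sigma)$, some apartment of $X$ is mapped isomorphically onto $s(\Sigma)$ by $\pi$.
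\end{proposition}

\begin{proof}
By Lemma \ref{lem:onto}, a symplectic basis defining $\Sigma$ lifts to a symplectic basis of $\Z^{2n}$. The apartment $\Sigma'$ of this lift maps isomorphically to $\Sigma$ under $V\mapsto\overline V$. For each vertex $V$ of $\Sigma'$, define $a(V)\in A$ by $s(\overline V)=a(V)\cdot\pi(V)$. Lemma \ref{lem:reorient} gives $g\in\Sp_{2n}(\Q)$ with $\pi(gV)=s(\overline V)$ for all these $V$. Then $g\Sigma'$ is the required apartment.
\end{proof}

\section{Top-degree cohomology of $\Gamma_{2n}^\omega(p)$}

\begin{proof}[Proof of Theorem \ref{thm:A}]
For $n=0$ the building and its quotient are empty and the map is the identity of $\Z$. Let $n\ge1$. Proposition \ref{prop:model} identifies the map in question with
\[
\pi_*\colon\rh_{n-1}(X)\to\rh_{n-1}(Y).
\]
Its image contains the class of every oriented apartment by Proposition \ref{prop:lift}, and these classes generate by Proposition \ref{prop:generate}. So $\pi_*$ is surjective. The map \eqref{eq:map} is induced on coinvariants by $\pi_*\otimes\Q$, so it is surjective as well.
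\end{proof}

\section{Numerical results}

Let $p$ be odd, so that $A\setminus\{1\}$ has $\frac{p-3}{2}$ elements. For a simplex $\tau$ of $\Delta$, let $r(\tau)$ be the rank of $\hh_{n-1}(C^\tau_*)\cong\rh_{n-1-|\tau|}(\lk_\Delta(\tau))$. Proposition \ref{prop:model} and \eqref{eq:split} give
\begin{equation}\label{eq:rank}
t^\omega(n,p)=\sum_{\tau}r(\tau)\left(\frac{p-3}{2}\right)^{|\tau|},
\end{equation}
where the sum includes the empty simplex and $0^0=1$.

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $\tau$ be a flag $0=\overline V_{-1}\subsetneq\overline V_0\subsetneq\dots\subsetneq\overline V_k$ with $\dim\overline V_i=m_i$. Its link is the join of the buildings of proper nonzero subspaces of the quotients $\overline V_i/\overline V_{i-1}$ and the symplectic building of $\overline V_k^\perp/\overline V_k$. Theorem \ref{thm:ST} and the K\"unneth formula for joins give
\[
r(\tau)=p^{(n-m_k)^2+\sum_{i=0}^k\binom{m_i-m_{i-1}}2}.
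\]
Counting ordered bases shows that $\F_p^{2n}$ has $\prod_{j<m}\frac{p^{2n-j}-p^j}{p^m-p^j}$ isotropic subspaces of dimension $m$, and that $\F_p^{d}$ has $\prod_{j<m}\frac{p^{d}-p^j}{p^m-p^j}$ subspaces of dimension $m$, where $j$ starts at $0$. Choosing $\overline V_k,\overline V_{k-1},\dots,\overline V_0$ in this order, we find that there are $N(\mathbf m)$ flags with dimensions $\mathbf m$. Now substitute into \eqref{eq:rank}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C}]
The first inequality follows from Theorem \ref{thm:A}. For the second, fix $J\subseteq\{1,\dots,n\}$ and say that $\tau$ has \emph{type} $J$ if $J$ is the set of dimensions of its vertices. Every $(n-1)$-simplex of $\Delta$ has exactly one face of type $J$. Hence the maps $\pr_\tau$ give an injection
\[
\rh_{n-1}(\Delta)\hookrightarrow\bigoplus_{\tau\text{ of type }J}\hh_{n-1}(C^\tau_*),
\]
as both sides are groups of cycles in the top degree. The sum of $r(\tau)$ over the simplices of type $J$ is therefore at least $\rank\rh_{n-1}(\Delta)=p^{n^2}$. By \eqref{eq:rank},
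\[
t^\omega(n,p)\ge p^{n^2}\sum_{J\subseteq\{1,\dots,n\}}\left(\frac{p-3}{2}\right)^{|J|}=p^{n^2}\left(\frac{p-1}{2}\right)^n.\qedhere
\]
\end{proof}

\end{document}
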